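\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Test}{\mathrm{Test}F}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{\bf Smoothness of RCD$(K,N)$ spaces with isometric eigenmaps via volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Huang says that a compact non-collapsed $\RCD(K,n)$ space is a smooth closed Riemannian manifold as soon as finitely many eigenfunctions immerse it isometrically into a Euclidean space. We give a short proof that involves no blow-up argument. One integration by parts and the Bishop-Gromov inequality show that the immersion is locally bi-Lipschitz, and a second integration by parts shows that $n$ of the eigenfunctions form a chart. We also give a direct proof that a compact $\RCD(K,N)$ space whose normalized heat kernel maps are all isometric immersions is an unweighted smooth closed Riemannian manifold.
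\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Eigenmaps on Riemannian manifolds}

Consider a closed Riemannian manifold $(M^n,g)$ and eigenfunctions $\phi_1,\ldots,\phi_m$ of $-\Delta$ such that
\begin{equation}\label{iso}
\sum_{i=1}^m d\phi_i\otimes d\phi_i=g.
\end{equation}
Takahashi \cite{Ta66} showed that if the $\phi_i$ share one eigenvalue, then $(\phi_1,\ldots,\phi_m)$ is a minimal immersion into a sphere, and that compact irreducible homogeneous spaces carry such maps. On an arbitrary closed manifold, the heat kernel embedding of B\'erard-Besson-Gallot \cite{BBG94} satisfies an infinite dimensional version of \eqref{iso} asymptotically, as time tends to $0$.

Both sides of \eqref{iso} make sense on singular spaces, so one can ask the following.

\begin{ques}
Can \eqref{iso}, or its heat kernel analogue, hold on a compact space with a lower Ricci curvature bound which is not smooth?
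\end{ques}

Huang \cite{Hu23} answered this in the negative, in the form recalled below. Our purpose is to give a simpler proof of his answer.

\subsection{Eigenmaps and heat kernels on RCD$(K,N)$ spaces}

Let $(X,\dist,\meas)$ be a compact $\RCD(K,N)$ space with $N<\infty$ which is not a point. It has an essential dimension $n=\dim_{\dist,\meas}(X)$ and a canonical Riemannian metric $g$; see Section \ref{sec2}. It is called non-collapsed if $\meas=\mathcal{H}^N$, and then $n=N$ by \cite{DG18}. Let $\rho$ be the heat kernel, and let $g_t$ be the pull-back of the flat metric of $L^2(\meas)$ under $x\mapsto\rho(x,\cdot,t)$.

\begin{defn}[\cite{H21,Hu23}]
A map $\Phi=(\phi_1,\ldots,\phi_m):X\to\R^m$ is an \textit{isometrically immersing eigenmap} if its components are eigenfunctions of $-\Delta$ and \eqref{iso} holds $\meas$-a.e. The space is \textit{isometrically heat kernel immersing} (IHKI) if for every $t>0$ there is a number $c(t)$ with $c(t)g_t=g$.
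\end{defn}

The first result reduces the heat kernel condition to the eigenmap condition.

\begin{thm}\label{thmA}
Let $(X,\dist,\meas)$ be a compact $\mathrm{IHKI}$ $\RCD(K,N)$ space with $\dim_{\dist,\meas}(X)=n$. Then it is an $\RCD(K,n)$ space. Moreover, if $\lambda>0$ is an eigenvalue of $-\Delta$ and $\psi_1,\ldots,\psi_m$ is an $L^2(\meas)$-orthonormal basis of its eigenspace, then
\begin{equation}\label{Philambda}
\Phi_\lambda:=\sqrt{\frac{n\,\meas(X)}{\lambda m}}\;(\psi_1,\ldots,\psi_m)
\end{equation}
is an isometrically immersing eigenmap with $|\Phi_\lambda|^2\equiv n/\lambda$.
\end{thm}

The main result is the following. Its proof is independent of Theorem \ref{thmA}.

\begin{thm}\label{thmB}
Let $(X,\dist,\meas)$ be a compact $\RCD(K,n)$ space with $\dim_{\dist,\meas}(X)=n$, for instance a compact non-collapsed $\RCD(K,n)$ space. If it admits an isometrically immersing eigenmap $\Phi$, then $(X,\dist)$ is isometric to a smooth closed $n$-dimensional Riemannian manifold, on which $\Phi$ is a smooth isometric immersion.
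\end{thm}

\begin{cor}\label{corC}
Every compact $\mathrm{IHKI}$ $\RCD(K,N)$ space is isomorphic to $(M^n,\dist_g,c\,\mathrm{vol}_g)$ for a smooth closed Riemannian manifold $(M^n,g)$ and a constant $c>0$.
\end{cor}

These statements are due to Huang: they amount to \cite[Theorem 1.10, Corollary 1.12]{Hu23} and the compact case of \cite[Theorem 1.7]{Hu23}. We allow any reference measure in Theorem \ref{thmB} so that Corollary \ref{corC} can be deduced without first identifying $\meas$. The non-compact results and the finiteness theorems of \cite{Hu23} are not discussed here.

The proof in \cite{Hu23} rests on a theorem of Honda \cite[Theorem 3.4]{H21}, which gives bi-Lipschitz estimates and Reifenberg flatness for almost isometric immersions and is proved by blowing up. Huang applies it to construct charts, to differentiate the eigenfunctions at each point, to compute the measure and to rule out a boundary. For IHKI spaces he uses further blow-ups and the results of Brena-Gigli-Honda-Zhu \cite{BGHZ23}. None of these tools is needed below. Later, the theorem was applied to harmonic RCD spaces in \cite{Hu25}, and Honda-Zhang \cite{HZ26} developed elliptic regularity in bi-Lipschitz charts under a different hypothesis, positive injectivity radius.

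\subsection{Outline of the proofs}

The proof of Theorem \ref{thmB} has four steps.
\begin{enumerate}
\item Since $\sum_i|\nabla\phi_i|^2$ is constant, the Bochner inequality shows that the functions $\langle\nabla\phi_i,\nabla\phi_j\rangle$ are Lipschitz. This idea is Huang's \cite[Section 4]{Hu23}.
\item Fix $x\in X$ and put $r=\dist(x,\cdot)$, $\sigma=|\Phi-\Phi(x)|\leqslant r$. Testing $\frac12\Delta\sigma^2=n+O(r)$ against $(R^2-r^2)_+$ says that volume grows at least as fast as in $\R^n$, with a gain coming from $r-\sigma$. The Bishop-Gromov inequality says that it grows at most that fast. Hence $\sigma/r\to1$ as $r\to0$. The computation is that of the monotonicity formula for submanifolds \cite{Si83}, done on intrinsic balls as in \cite[Appendix 2]{LMMV}.
\item Consequently $n$ of the eigenfunctions give a bi-Lipschitz map $u$ near $x$. The measure $\nu=u_\sharp\meas$ satisfies $|\partial_j\nu|\leqslant C\nu$, so it has a positive Lipschitz density. This shows at once that $u$ is a chart and that $X$ has no boundary. The mollification used here is the one in the constancy theorem of geometric measure theory \cite{Si83}.
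\item In this chart $\Phi$ is $C^{1,1}$ and solves the elliptic system found in \cite{Hu23}. As there, Schauder theory gives smoothness.
\end{enumerate}
The simplification comes from Steps 2 and 3, which replace all uses of Honda's theorem.

For Theorem \ref{thmA}, each eigenspace gives a formula $\Delta f=\langle\Hess f,g\rangle-\langle\nabla V,\nabla f\rangle$; this is a form of Honda's divergence identity for eigenmaps \cite{H21}. We observe that $\Delta V=-2\lambda V$, so that comparing two eigenvalues forces $V=0$.

\section{Notation and preliminary results}\label{sec2}

Throughout, $(X,\dist,\meas)$ is a compact $\RCD(K,N)$ space which is not a point. In particular $(X,\dist)$ is geodesic and $\meas$ is finite with full support. We freely use the locality of $\nabla$, the Leibniz rule, and the chain rule for smooth functions of Lipschitz maps. The letter $C$ denotes positive constants which may depend on the space, the eigenmap and the chart under consideration. Put
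\[
\Test:=\{f\in\mathrm{Lip}(X,\dist)\cap D(\Delta):\Delta f\in H^{1,2}\cap L^\infty(\meas)\}.
\]

\subsection{The RCD$(K,N)$ condition}

We use the same formulation as \cite{Hu23}; see \cite{AGS15,EKS15,AMS19,CM21} for its equivalence with the other ones. A compact metric measure space is $\RCD(K,N)$ if $H^{1,2}$ is a Hilbert space, every $f\in H^{1,2}$ with $|\nabla f|\leqslant1$ a.e.\ has a $1$-Lipschitz representative (the Sobolev-to-Lipschitz property), and
\begin{equation}\label{BE}
\frac12\int_X|\nabla f|^2\Delta\varphi\dm\geqslant\int_X\varphi\left(\frac{(\Delta f)^2}{N}+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\right)\mathrm{d}\meas
\end{equation}
for all $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$ and all non-negative $\varphi\in\Test$.

The Bishop-Gromov inequality \cite{LV09,St06}, together with $t\leqslant\sinh t\leqslant te^t$, gives
\begin{equation}\label{BG}
\meas(B_s(x))\geqslant e^{-R\sqrt{(N-1)|K|}}\left(\frac sR\right)^N\meas(B_R(x)),\qquad x\in X,\ 0<s\leqslant R.
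\end{equation}
(The case $N=1$ follows by letting $N\downarrow1$.) We also need a well-known local form of the Sobolev-to-Lipschitz property.

\begin{lem}\label{local}
Let $f\in\mathrm{Lip}(X,\dist)$ and $\epsilon>0$. If $|\nabla f|\leqslant\epsilon$ a.e.\ on $B_{6\delta}(x_0)$, then $f$ is $\epsilon$-Lipschitz on the closed ball $\bar B_\delta(x_0)$.
\end{lem}
\begin{proof}
Let $x,y\in\bar B_\delta(x_0)$ and $v=\min\{|f-f(x)|,\ \epsilon(5\delta-\dist(x,\cdot))_+\}$. By locality $|\nabla v|\leqslant\epsilon$ a.e.\ on $X$. Since $v(x)=0$, we get $v(y)\leqslant\epsilon\,\dist(x,y)<\epsilon(5\delta-\dist(x,y))$. Thus $|f(y)-f(x)|=v(y)\leqslant\epsilon\,\dist(x,y)$.
\end{proof}

\subsection{Calculus and spectrum}

By \cite{S14} and \cite[Section 3.3]{G18}, every $f\in\Test$ has a symmetric Hessian in $L^2$ with the following two properties. First, for $f,h\in\Test$ we have $\langle\nabla f,\nabla h\rangle\in H^{1,2}$ and
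\begin{equation}\label{product}
d\langle\nabla f,\nabla h\rangle=\Hess f(\nabla h,\cdot)+\Hess h(\nabla f,\cdot).
\end{equation}
Second, for every non-negative Lipschitz function $\varphi$,
\begin{equation}\label{Bochner}
-\frac12\int_X\langle\nabla|\nabla f|^2,\nabla\varphi\rangle\dm\geqslant\int_X\varphi\left(|\Hess f|_\HS^2+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\right)\mathrm{d}\meas.
\end{equation}

The canonical metric is determined by $g(\nabla f,\nabla h)=\langle\nabla f,\nabla h\rangle$. It satisfies $|g|_\HS^2=n$ a.e., where $n=\dim_{\dist,\meas}(X)$; see \cite{BS20,GP22,AHPT21}. This is all we use about the essential dimension. Evaluating \eqref{iso} on $(\nabla f,\nabla h)$, and pairing it with $g$, we see that an isometrically immersing eigenmap satisfies
\begin{equation}\label{frame}
\langle\nabla f,\nabla h\rangle=\sum_{i=1}^m\langle\nabla f,\nabla\phi_i\rangle\langle\nabla\phi_i,\nabla h\rangle,\qquad\sum_{i=1}^m|\nabla\phi_i|^2=n\qquad\text{a.e.}
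\end{equation}
for all $f,h\in H^{1,2}$.

Finally, $-\Delta$ has discrete spectrum $0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\cdots$ with $\lambda_i\geqslant C^{-1}i^{2/N}$. Its eigenfunctions are Lipschitz, hence belong to $\Test$, and
\begin{equation}\label{gt}
g_t=\sum_{\lambda>0}e^{-2\lambda t}\,T_\lambda,\qquad T_\lambda:=\sum_i d\psi_i\otimes d\psi_i.
\end{equation}
Here $\lambda$ runs over the distinct positive eigenvalues, and $\{\psi_i\}$ is an orthonormal basis of the eigenspace of $\lambda$. See \cite[Proposition 4.7 and Appendix]{AHPT21}.

\section{The heat kernel immersion into $L^2$ space}

This section proves Theorem \ref{thmA}, so $(X,\dist,\meas)$ is assumed to be IHKI, of essential dimension $n$. The first lemma is the large time argument of \cite{Hu23}.

\begin{lem}
For every eigenvalue $\lambda>0$, the map $\Phi_\lambda$ in \eqref{Philambda} satisfies \eqref{iso}.
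\end{lem}
\begin{proof}
If $\lambda$ has multiplicity $m$, then $\int_X|T_\lambda|_\HS\dm\leqslant\int_X\langle T_\lambda,g\rangle\dm=\lambda m$. Suppose inductively that $T_\kappa$ lies on the line $\R g$ for all eigenvalues $0<\kappa<\lambda$. Then so does
\[
e^{2\lambda t}\Big(g_t-\sum_{0<\kappa<\lambda}e^{-2\kappa t}T_\kappa\Big).
\]
By \eqref{gt} and the growth of the eigenvalues, this tensor converges to $T_\lambda$ in $L^1$ as $t\to\infty$. Hence $T_\lambda=ag$ for a constant $a$, and integrating the trace gives $an\,\meas(X)=\lambda m$.
\end{proof}

\begin{lem}\label{trace}
The function $V_\lambda:=\frac12(\lambda|\Phi_\lambda|^2-n)$ satisfies $\Delta V_\lambda=-2\lambda V_\lambda$, and
\begin{equation}\label{traceformula}
\Delta f=\langle\Hess f,g\rangle-\langle\nabla V_\lambda,\nabla f\rangle,\qquad\forall f\in\Test.
\end{equation}
\end{lem}
\begin{proof}
Write $\Phi_\lambda=(\phi_1,\ldots,\phi_m)$. By \eqref{frame}, $\Delta V_\lambda=\lambda(n-\lambda|\Phi_\lambda|^2)=-2\lambda V_\lambda$.

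Put $f_i=\langle\nabla f,\nabla\phi_i\rangle\in H^{1,2}\cap L^\infty(\meas)$. By \eqref{frame}, $\nabla f=\sum_if_i\nabla\phi_i$. Taking the divergence and using \eqref{product}, we obtain
\[
\begin{aligned}
\Delta f&=\sum_i\big(\langle\nabla f_i,\nabla\phi_i\rangle-\lambda\phi_if_i\big)\\
&=\sum_i\Hess f(\nabla\phi_i,\nabla\phi_i)+\frac12\Big\langle\nabla f,\nabla\sum_i|\nabla\phi_i|^2\Big\rangle-\langle\nabla V_\lambda,\nabla f\rangle.
\end{aligned}
\]
The first term is $\langle\Hess f,g\rangle$ by \eqref{iso}, and the second vanishes by \eqref{frame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Given $\lambda>0$, choose another eigenvalue $\kappa>0$. Subtract the two formulas \eqref{traceformula} and take $f=V_\lambda-V_\kappa\in\Test$. This gives $\nabla V_\lambda=\nabla V_\kappa$. Hence $\Delta V_\lambda=\Delta V_\kappa$, that is, $\lambda V_\lambda=\kappa V_\kappa$. It follows that $(\lambda-\kappa)\nabla V_\lambda=0$, so $V_\lambda=-\Delta V_\lambda/(2\lambda)=0$. In other words, $|\Phi_\lambda|^2\equiv n/\lambda$.

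Now \eqref{traceformula} reads $\Delta f=\langle\Hess f,g\rangle$, which is known to improve the dimension bound (see \cite{Ha18} and \cite[Proposition 2.2]{BG26}). Indeed, it gives $(\Delta f)^2\leqslant n|\Hess f|^2_\HS$, so \eqref{Bochner} implies \eqref{BE} with $N=n$ for $f\in\Test$. If only $f\in D(\Delta)$ and $\Delta f\in H^{1,2}$, let $f_l\in\Test$ be the partial sums of its eigenfunction expansion. Then $f_l\to f$ and $\Delta f_l\to\Delta f$ in $H^{1,2}$, and \eqref{BE} passes to the limit.
\end{proof}

\section{The eigenmap immersion into Euclidean space}

We turn to Theorem \ref{thmB}. Let $(X,\dist,\meas)$ and $\Phi=(\phi_1,\ldots,\phi_m)$ be as in its statement, with $\Delta\phi_i=-\mu_i\phi_i$. Define the $m\times m$ matrix
\[
P=(P_{ij}):=\big(\langle\nabla\phi_i,\nabla\phi_j\rangle\big).
\]

\begin{lem}\label{projection}
The matrix $P$ has a Lipschitz representative, which at every point is an orthogonal projection of rank $n$. The map $\Phi$ is $1$-Lipschitz.
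\end{lem}
\begin{proof}
Apply \eqref{Bochner} to each $\phi_i$ and sum over $i$. The left hand sides add up to zero because $\sum_i|\nabla\phi_i|^2=n$. As $\varphi\geqslant0$ is arbitrary,
\[
\sum_i|\Hess\phi_i|_\HS^2\leqslant\sum_i(\mu_i-K)|\nabla\phi_i|^2\leqslant C\qquad\text{a.e.}
\]
By \eqref{product} and the Sobolev-to-Lipschitz property, $P$ has a Lipschitz representative. It is symmetric, and \eqref{frame} gives $P^2=P$ and $\operatorname{tr}P=n$ a.e., hence everywhere. In particular,
\begin{equation}\label{Pa}
\Big|\sum_ia_i\nabla\phi_i\Big|=|Pa|\leqslant|a|\qquad\text{for all }a\in\R^m,\quad\text{a.e.}
\end{equation}
So $a\cdot\Phi$ is $1$-Lipschitz for every unit vector $a$, and therefore $\Phi$ is $1$-Lipschitz.
\end{proof}

The next lemma is the main point of the proof.

\begin{lem}\label{distance}
For all $x,y\in X$,
\[
0\leqslant\dist(x,y)-|\Phi(x)-\Phi(y)|\leqslant C\,\dist(x,y)^{1+\frac1{n+2}}.
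\]
\end{lem}
\begin{proof}
Fix $x$, and write $r=\dist(x,\cdot)$, $\sigma=|\Phi-\Phi(x)|$ and $B_R=B_R(x)$. The constants below do not depend on $x$. By Lemma \ref{projection}, $\sigma\leqslant r$. By \eqref{Pa} and \eqref{frame}, the function $h=\sigma^2/2$ satisfies
\[
|\nabla h|\leqslant\sigma,\qquad\Delta h=n-\sum_i\mu_i\phi_i\,(\phi_i-\phi_i(x))\geqslant n-Cr.
\]
Let $\psi=\frac12(R^2-r^2)_+$ and $I=\int_X\psi\dm$. Since $|\nabla\psi|\leqslant r\chi_{B_R}$ a.e.,
\[
\int_{B_R}r\sigma\dm\geqslant-\int_X\langle\nabla\psi,\nabla h\rangle\dm=\int_X\psi\,\Delta h\dm\geqslant nI-CR^3\meas(B_R).
\]
On the other hand, $\int_{B_R}r^2\dm=R^2\meas(B_R)-2I$, while Fubini's theorem and \eqref{BG} with $N=n$ give
\[
I=\int_0^Rs\,\meas(B_s)\,\mathrm{d}s\geqslant(1-CR)\,\frac{R^2\meas(B_R)}{n+2}.
\]
Combining these three relations, we find
\begin{equation}\label{defect}
\int_{B_R}r(r-\sigma)\dm\leqslant R^2\meas(B_R)-(n+2)I+CR^3\meas(B_R)\leqslant CR^3\meas(B_R).
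\end{equation}

Now let $\ell=r(y)$ and $\epsilon=r(y)-\sigma(y)$. We may assume that $0<\epsilon\leqslant\ell$. The function $r-\sigma$ is non-negative and $2$-Lipschitz, so $r\geqslant r-\sigma\geqslant\epsilon/2$ on $B_{\epsilon/4}(y)$. Moreover $B_{\epsilon/4}(y)\subset B_{2\ell}(x)\subset B_{3\ell}(y)$. Thus \eqref{defect} with $R=2\ell$, followed by \eqref{BG}, yields
\[
\frac{\epsilon^2}{4}\,\meas(B_{\epsilon/4}(y))\leqslant C\ell^3\,\meas(B_{3\ell}(y))\leqslant C\ell^3\left(\frac\ell\epsilon\right)^n\meas(B_{\epsilon/4}(y)).
\]
Hence $\epsilon^{n+2}\leqslant C\ell^{n+3}$, as claimed.
\end{proof}

Fix $x_0\in X$, and let $e_1,\ldots,e_m$ be the standard basis of $\R^m$. Reorder the eigenfunctions so that $P(x_0)e_1,\ldots,P(x_0)e_n$ is a basis of the range of $P(x_0)$, and set
\[
u:=(\phi_1,\ldots,\phi_n),\qquad g^{jk}:=P_{jk}\quad(1\leqslant j,k\leqslant n).
\]
At $x_0$, the matrix $(g^{jk})$ is the Gram matrix of this basis. Near $x_0$ it is therefore uniformly positive definite, and its inverse $(g_{jk})$ is Lipschitz. From now on the indices $j,k$ run from $1$ to $n$.

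\begin{lem}\label{chart}
There is an open neighbourhood $\Omega$ of $x_0$, as small as we wish, such that $u$ is a bi-Lipschitz map from $\Omega$ onto an open ball $D\subset\R^n$ and
\[
u_\sharp(\meas\llcorner\Omega)=\theta\,\mathcal{L}^n\llcorner D
\]
for a positive Lipschitz function $\theta$.
\end{lem}
\begin{proof}
\textbf{Step 1} The map $u$ is bi-Lipschitz near $x_0$.

Choose an $m\times n$ matrix $L$ such that $a_i:=e_i-\sum_jL_{ij}e_j\in\ker P(x_0)$ for all $i$. The $i$-th component of $\Phi-Lu$ is $a_i\cdot\Phi$, and by \eqref{Pa} and Lemma \ref{projection},
\[
|\nabla(a_i\cdot\Phi)|=|Pa_i|\leqslant C\,\dist(x_0,\cdot)\qquad\text{a.e.}
\]
So $\Phi-Lu$ is $C\delta$-Lipschitz on $Q:=\bar B_\delta(x_0)$ by Lemma \ref{local}. If $\delta$ is small, Lemma \ref{distance} gives
\[
|L(u(x)-u(y))|\geqslant|\Phi(x)-\Phi(y)|-C\delta\,\dist(x,y)\geqslant\tfrac12\dist(x,y),\qquad\forall x,y\in Q.
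\]
Thus $u$ is bi-Lipschitz on $Q$. We take $\delta$ so small that $(g_{jk})$ is also Lipschitz on $Q$.

The compact set $u(Q\setminus B_\delta(x_0))$ does not contain $u(x_0)$. Let $D$ be an open ball centered at $u(x_0)$ and disjoint from this set, and put
\[
\Omega:=Q\cap u^{-1}(D)=B_\delta(x_0)\cap u^{-1}(D),\qquad\nu:=u_\sharp(\meas\llcorner\Omega).
\]
Then $\Omega$ is open, $u:\Omega\to D$ is proper, and $u(\Omega)=u(Q)\cap D$ is closed in $D$.

\textbf{Step 2} The measure $\nu$ has a positive Lipschitz density on $D$.

Let $0\leqslant\zeta\in C_c^\infty(D)$. By properness, $\zeta\circ u|_\Omega$ has compact support in $\Omega$. The chain rule gives $(\partial_j\zeta)\circ u=\sum_kg_{jk}\langle\nabla(\zeta\circ u),\nabla\phi_k\rangle$ a.e.\ on $\Omega$. Integrating by parts,
\[
\left|\int_D\partial_j\zeta\,\mathrm{d}\nu\right|=\left|\int_\Omega(\zeta\circ u)\sum_k\big(g_{jk}\Delta\phi_k+\langle\nabla g_{jk},\nabla\phi_k\rangle\big)\dm\right|\leqslant C\int_D\zeta\,\mathrm{d}\nu.
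\]
Let $\eta_\epsilon$ be a standard mollifier and $\theta_\epsilon=\eta_\epsilon*\nu$. Taking $\zeta=\eta_\epsilon(p-\cdot)$ shows that $|\nabla\theta_\epsilon|\leqslant C\theta_\epsilon$ on the ball $D_\epsilon=\{p\in D:\operatorname{dist}(p,\partial D)>\epsilon\}$. By Gronwall's lemma along segments,
\begin{equation}\label{Harnack}
\theta_\epsilon(p)\leqslant e^{C|p-q|}\,\theta_\epsilon(q),\qquad\forall p,q\in D_\epsilon.
\end{equation}
Since $\int_{D_\epsilon}\theta_\epsilon\,\mathrm{d}\mathcal{L}^n\leqslant\meas(X)$, the functions $\theta_\epsilon$ are uniformly bounded and uniformly Lipschitz on $D_\epsilon$ for small $\epsilon$. A subsequence therefore converges locally uniformly to a Lipschitz function $\theta$ on $D$, and $\nu=\theta\mathcal{L}^n\llcorner D$. This function satisfies \eqref{Harnack} and is not identically zero, because $\nu(D)=\meas(\Omega)>0$. So it is positive everywhere.

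Finally, $D\setminus u(\Omega)$ is open and $\nu$-negligible, hence empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Identify $\Omega$ with $D$ by means of $u$, and denote the coordinates on $D$ by $p_1,\ldots,p_n$. By Lemma \ref{chart}, the Lipschitz functions and the negligible sets of $\Omega$ and $D$ are the same. For every Lipschitz function $f$ on $D$,
\begin{equation}\label{chain}
\nabla f=\sum_j\partial_jf\,\nabla\phi_j\qquad\text{a.e.\ on }\Omega.
\end{equation}
To see this, extend $f$ to a Lipschitz function on $\R^n$ and apply the chain rule to its mollifications $f_\epsilon$. Then $\nabla(f_\epsilon\circ u)\to\nabla(f\circ u)$ weakly in $L^2$, while $\partial_jf_\epsilon\to\partial_jf$ boundedly and a.e.

\textbf{Step 1} The map $\Phi$ is smooth on $D$.

By \eqref{chain}, $P_{ik}=\sum_jg^{jk}\partial_j\phi_i$. Hence $\partial_j\phi_i=\sum_kP_{ik}g_{kj}$ is Lipschitz, so $\Phi\in C^{1,1}(D)$. Using $P^2=P$, we also get
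\begin{equation}\label{metric}
\partial_j\Phi\cdot\partial_k\Phi=\sum_{a,b=1}^ng_{ja}(P^2)_{ab}\,g_{bk}=g_{jk}.
\end{equation}
Test $\Delta\phi_i=-\mu_i\phi_i$ against functions in $C_c^\infty(D)$. By \eqref{chain} and Lemma \ref{chart}, this gives
\begin{equation}\label{divform}
\sum_{j,k}\partial_j\big(\theta g^{jk}\partial_k\phi_i\big)=-\mu_i\theta\phi_i
\end{equation}
in the sense of distributions, and thus a.e., since $\theta g^{jk}\partial_k\phi_i$ is Lipschitz. For $\phi_k=p_k$ it reads $\sum_j\partial_j(\theta g^{jk})=-\mu_k\theta p_k$. Substituting this into \eqref{divform} eliminates $\theta$:
\begin{equation}\label{PDE}
\sum_{j,k}g^{jk}\partial_j\partial_k\phi_i-\sum_k\mu_kp_k\,\partial_k\phi_i+\mu_i\phi_i=0\qquad\text{a.e.\ in }D.
\end{equation}
Fix $\alpha\in(0,1)$. By \cite[Theorem 9.19]{GT01}, a $W^{2,2}_{\mathrm{loc}}$ solution of a homogeneous linear second order elliptic equation with coefficients in $C^{l-1,\alpha}_{\mathrm{loc}}$, $l\geqslant1$, belongs to $C^{l+1,\alpha}_{\mathrm{loc}}$. If $\Phi\in C^{l,\alpha}_{\mathrm{loc}}$, then $g^{jk}\in C^{l-1,\alpha}_{\mathrm{loc}}$ by \eqref{metric}, so $\Phi\in C^{l+1,\alpha}_{\mathrm{loc}}$ by \eqref{PDE}. Starting from $l=1$, we conclude that $\Phi\in C^\infty(D)$.

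\textbf{Step 2} The space $(X,\dist)$ is a smooth closed Riemannian manifold.

The charts of Lemma \ref{chart} cover $X$, and their images are open balls. Each transition map consists of $n$ components of $\Phi$, so it is smooth by Step 1. Thus $X$ is a smooth closed $n$-manifold. By \eqref{metric}, $\Phi$ is a smooth immersion, and the induced Riemannian metric $\tilde g$ has coefficients $g_{jk}$.

Let $\gamma$ be a Lipschitz curve, for $\dist$ or equivalently in the charts. Applying Lemma \ref{distance} to fine partitions shows that the $\dist$-length of $\gamma$ equals the Euclidean length of $\Phi\circ\gamma$, which is the $\tilde g$-length of $\gamma$. Since $\dist$ is a geodesic distance, $\dist=\dist_{\tilde g}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By Theorem \ref{thmA}, we can apply Theorem \ref{thmB} to $\Phi=\Phi_\lambda$ for any eigenvalue $\lambda>0$. It remains to identify the measure. By Lemma \ref{chart}, $\meas=w\,\mathrm{vol}_{\tilde g}$, where $w=\theta/\sqrt{\det(g_{jk})}$ is positive and locally Lipschitz. In terms of the Laplace-Beltrami operator of $\tilde g$, equation \eqref{divform} says that
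\[
\Delta_{\tilde g}\Phi+d\Phi(\nabla\log w)=-\lambda\Phi\qquad\text{a.e.}
\]
The mean curvature vector $\Delta_{\tilde g}\Phi$ is normal to the immersion. So is $\Phi$, because $|\Phi|$ is constant. The tangential term $d\Phi(\nabla\log w)$ must therefore vanish a.e., and $w$ is constant since $X$ is connected.
\end{proof}

\end{document}
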